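\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Wh}{\mathcal{W}}
\newcommand{\OI}{\Omega_{\mathrm{I}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\epsilon}
\renewcommand{\subset}{\subseteq}

\title{Constant terms of Whittaker functions and the open cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a connected reductive group $G$ over a non Archimedean local field, a standard parabolic subgroup $P=MU$, and a non-degenerate character $\psi$ of the standard maximal unipotent subgroup. Matringe proved that Delorme's constant term map on smooth $\psi$-Whittaker functions is dual to an isomorphism of Bushnell and Henniart, so that it identifies the Jacquet module of the space of Whittaker functions on $G$ with the space of Whittaker functions on $M$. We give a short proof, in the same generality, which assumes neither the theorem of Bushnell and Henniart nor that of Delorme, and recovers both. It rests on a compactness argument showing that a large average of a compactly supported Whittaker function along the opposite unipotent radical is supported on the open cell. The only substantial result that we quote is Bernstein's duality for Jacquet modules, through which the statement is formulated.
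\end{abstract}

\section{Introduction}

The behaviour at infinity of a Whittaker function on a $p$-adic group is governed by Whittaker functions on Levi subgroups. To be precise, let $G$ be a connected reductive group over a non Archimedean local field, and $\psi$ a non-degenerate character of the unipotent radical $U_0$ of a minimal parabolic subgroup. Take a standard parabolic subgroup $P=MU$ with opposite $P^-=MU^-$, and put $\psi_M=\psi_{|U_0\cap M}$. Write $\Wh(G,\psi)$ for the smooth Whittaker functions, and $\Wh_c(G,\psi^{-1})$ for the compactly supported ones attached to $\psi^{-1}$. Two maps relate $G$ to $M$. The first, due to Bushnell and Henniart (\cite[2.2 Theorem]{BH}), is an isomorphism $J_{P^-}(\Wh_c(G,\psi^{-1}))\simeq \Wh_c(M,\psi_M^{-1})$. The second is Delorme's constant term map $D_P:\Wh(G,\psi)\rightarrow \Wh(M,\psi_M)$ (\cite[Definition 3.12]{DelormeCT}). Matringe showed in \cite[Theorem 4.1]{Mat} that they are dual to each other under Bernstein's pairing of Jacquet modules. Hence $D_P$ is surjective and induces an isomorphism $J_P(\Wh(G,\psi))\simeq \Wh(M,\psi_M)$. His proof starts from the theorems of Bernstein, Bushnell--Henniart and Delorme, and compares the two maps by computing integrals over the open cells of $G$ and of $M$.

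We prove this result (Theorem \ref{theorem main}) from Bernstein's theorem alone. Our starting point is Lemma \ref{lemma support}: the average of $\phi\in\Wh_c(G,\psi^{-1})$ over a large compact open subgroup $N$ of $U^-$ is supported in $PN$. It is proved by intersecting a decreasing sequence of compact sets. Restricting this average to $M$ gives the Bushnell--Henniart isomorphism, together with a formula for its adjoint on $N$-invariant functions (Proposition \ref{proposition BH}). One application of this formula then gives the existence of the constant term map and the duality at the same time. So we need no filtration by Bruhat cells, no theory of Jacquet modules of Whittaker functionals, and no decomposition of $M$. In Section \ref{section germ} we recover the consequence of the theorem for the germ map of Lapid and Mao (\cite{LM}), and observe that the injectivity of this map does not even require Bernstein's theorem.

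Several ideas below are borrowed. Checking Delorme's characterization of $D_P$ on the dual map, by means of a test function, is the strategy of \cite{Mat}, and Lemma \ref{lemma uniqueness} is Delorme's. Lemma \ref{lemma Bruhat}, and the principle that only the open cell contributes, go back to Rodier (\cite{Rodier}) and Casselman--Shalika (\cite{CS}). This principle is usually proved one cell at a time, using the exactness of the Jacquet functor (see \cite{ChanSavin} or \cite{Luo} for $\Wh_c$ and minimal $P$). We have not seen the compactness argument that replaces this induction elsewhere. Finally, the integral over $U^-$ by which we describe the Bushnell--Henniart map is the unipotent transform of \cite{DelormePW}.

\section{Notations}

\subsection{Reductive groups}

The local field $F$ has arbitrary characteristic, and algebraic groups are identified with their groups of $F$-points. Let $A_0$ be a maximal split torus of $G$, and $P_0\supseteq A_0$ a minimal parabolic subgroup with unipotent radical $U_0$. The root subgroup attached to a root $\beta$ of $A_0$ is written $U_\beta$. Throughout, $P=MU$ is a fixed parabolic subgroup with $P\supseteq P_0$ and $M\supseteq A_0$, its opposite is $P^-=MU^-$, and $A_M$ is the maximal split torus in the center of $M$. We use the following standard facts.
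\begin{itemize}
\item Multiplication is a homeomorphism from $U\times M\times U^-$ onto the open set $PU^-=U_0P^-$.
\item Every element of $G$ is of the form $uwp$, with $u\in U_0$, $p\in P^-$ and $w$ normalizing $A_0$.
\item There is a dominant cocharacter $\lambda$ of $A_0$ with centralizer $M$, such that $U_\beta\subset U^-$ exactly when $\langle\beta,\lambda\rangle<0$.
\item The group $U^-$ is the union of an increasing sequence of compact open subgroups.
\end{itemize}
The letter $N$ is reserved for compact open subgroups of $U^-$. The set $PN$ is open and closed in $G$. For $\e>0$, let $A_M^-(\e)$ be the set of $a\in A_M$ such that $|\alpha(a)|\leqslant \e$ for all simple roots $\alpha$ of $A_M$ in $U$. Given $N$ and an open subgroup $K$ of $G$, we have $a^{-1}Na\subset K$ for all $a\in A_M^-(\e)$ once $\e$ is small. We fix a basis $\OI(G)$ of neighborhoods of $1$ made of compact open subgroups with an Iwahori decomposition relative to the standard parabolic subgroups (\cite[Proposition 1.4.4]{Casselman}).

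\subsection{Haar measures}

For $m\in M$ put $\delta(m)=|\det(\mathrm{Ad}(m)_{|\mathrm{Lie}(U)})|$, so that $\vol(mNm^{-1})=\delta(m)^{-1}\vol(N)$. As in \cite{Mat}, the invariant measures are taken compatible with the open cell: for $h\in \mathcal{C}_c^\infty(U_0\backslash G)$ supported in $PU^-$,
\begin{equation}\label{equation measure}
\int_{U_0\backslash G}h(g)\,dg=\int_{(U_0\cap M)\backslash M}\int_{U^-}h(mu^-)\,\delta(m)^{-1}\,du^-\,dm.
\end{equation}

\subsection{Smooth representations}

Let $(\pi,V)$ be a smooth complex representation of $G$, with smooth dual $(\pi^\vee,V^\vee)$. For a compact subgroup $H$, we write $e_Hv$ for the average of the vectors $\pi(h)v$, $h\in H$. The symbols $J_P$ and $J_{P^-}$ stand both for the normalized Jacquet modules and for the projections onto them. Thus for $m\in M$
\[J_P(\pi(m)v)=\delta(m)^{1/2}\,m\cdot J_P(v),\qquad J_{P^-}(\pi(m)v)=\delta(m)^{-1/2}\,m\cdot J_{P^-}(v),\]
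and $J_{P^-}(e_Nv)=J_{P^-}(v)$.

Let $\psi$ be a smooth character of $U_0$ which is non-degenerate, that is, non trivial on $U_\alpha$ for each simple root $\alpha$. The space $\Wh(G,\psi)$ consists of the functions $W$ on $G$ which are right invariant under some open subgroup and satisfy $W(ug)=\psi(u)W(g)$ for $u\in U_0$. Those with compact support modulo $U_0$ form the subspace $\Wh_c(G,\psi)$. The action by right translation is written $\rho$, and $\supp(W)=\{g\in G,\ W(g)\neq0\}$. The pairing
\[\langle \phi,W\rangle_G=\int_{U_0\backslash G}\phi(g)W(g)\,dg\]
makes $\Wh(G,\psi)$ the smooth dual of $\Wh_c(G,\psi^{-1})$. The same notations apply to $M$ and $\psi_M=\psi_{|U_0\cap M}$.

\section{Preliminaries on Jacquet modules}

\subsection{Bernstein's duality}

The next theorem is a form of second adjointness (\cite{Bernstein}, \cite{Bushnell}, \cite[VI.9]{Renard}). Part (ii) is \cite[Lemma 2.1]{DelormeCT} applied to $P^-$. It concerns arbitrary smooth representations, and it is needed in order to state Theorem \ref{theorem main}.

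\begin{thm}[Bernstein]\label{theorem Bernstein}
Let $(\pi,V)$ be a smooth representation of $G$.
\begin{enumerate}[(i)]
\item For $K\in\OI(G)$ we have $J_P(V^K)=J_P(V)^{K\cap M}$.
\item There is a canonical $M$-invariant pairing $\langle\ ,\ \rangle_J$ which makes $J_P(V^\vee)$ the smooth dual of $J_{P^-}(V)$. For each $K\in\OI(G)$ there is $\e>0$ such that
\begin{equation}\label{equation Bernstein}
\langle v,\pi^\vee(a)v^\vee\rangle=\langle J_{P^-}(v),J_P(\pi^\vee(a)v^\vee)\rangle_J
\end{equation}
for all $v\in V^K$, $v^\vee\in (V^\vee)^K$ and $a\in A_M^-(\e)$.
\end{enumerate}
\end{thm}

\subsection{The characterization of the constant term}

\begin{definition}\label{definition CT}
A linear map $D:\Wh(G,\psi)\rightarrow\Wh(M,\psi_M)$ is a \emph{constant term map} if:
\begin{enumerate}[(a)]
\item $D=\overline{D}\circ J_P$ for an $M$-module homomorphism $\overline{D}:J_P(\Wh(G,\psi))\rightarrow \Wh(M,\psi_M)$;
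\item for each $K\in\OI(G)$ there is $\e>0$ such that $W(a)=\delta(a)^{1/2}D(W)(a)$ for all $W\in\Wh(G,\psi)^K$ and $a\in A_M^-(\e)$.
\end{enumerate}
\end{definition}

These are the properties which characterize Delorme's map $D_P$ (\cite[Proposition 3.14]{DelormeCT}). We do not assume that such a map exists, since this will come out of the proof.

\begin{lemma}\label{lemma uniqueness}
There is at most one constant term map.
\end{lemma}
\begin{proof}
Given two of them, put $\eta(x)=(\overline{D}-\overline{D'})(x)(1)$ for $x\in J_P(\Wh(G,\psi))$. For each $K\in \OI(G)$, condition (b) provides $a\in A_M$ such that $\eta$ vanishes on $a\cdot J_P(\Wh(G,\psi)^K)$. This space is $J_P(\Wh(G,\psi))^{K\cap M}$ by Theorem \ref{theorem Bernstein}(i), as $a$ is central in $M$. Hence $\eta=0$, and $(\overline{D}-\overline{D'})(x)(m)=\eta(m\cdot x)=0$ for all $m\in M$.
\end{proof}

\section{Averages along $U^-$ and the Bushnell--Henniart map}

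This section is elementary: it does not use Theorem \ref{theorem Bernstein}. The non-degeneracy of $\psi$ enters only through the first lemma.

\begin{lemma}\label{lemma Bruhat}
If $x\in G\setminus PU^-$, then $\psi$ is non trivial on $U_0\cap xU^-x^{-1}$.
\end{lemma}
\begin{proof}
Write $x=uwp$ with $u\in U_0$, $p\in P^-$ and $w$ normalizing $A_0$. Then $w\notin M$, so $w\lambda\neq\lambda$. A Weyl orbit contains only one dominant cocharacter, hence $\langle\alpha,w\lambda\rangle<0$ for some simple root $\alpha$. This means that $U_\alpha\subset wU^-w^{-1}$. So $U_0\cap xU^-x^{-1}$ contains $uU_\alpha u^{-1}$, on which $\psi$ is non trivial.
\end{proof}

Say that $N$ is \emph{large} for $\phi\in\Wh_c(G,\psi^{-1})$ if $\supp(e_N\phi)\subset PN$. Every $N'\supseteq N$ is then large too, because $e_{N'}\phi=e_{N'}e_N\phi$.

\begin{lemma}\label{lemma support}
Every $\phi\in\Wh_c(G,\psi^{-1})$ has a large subgroup.
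\end{lemma}
\begin{proof}
Let $N_0\subset N_1\subset\cdots$ exhaust $U^-$, and put $\phi_j=e_{N_j}\phi$. Choose a compact set $C$ with $\supp(\phi_0)\subset U_0C$. The $\phi_j$ are locally constant, so the sets
\[C_j=\{x\in C,\ \phi_0(x)\phi_1(x)\cdots\phi_j(x)\neq0\}\]
are compact. We claim that $\supp(\phi_j)\subset U_0C_jN_j$. This is clear for $j=0$. If it holds for $j$, then any $g$ in the support of $\phi_{j+1}=e_{N_{j+1}}\phi_j$ lies in $U_0xN_{j+1}$ for some $x\in C_j$. As $\phi_{j+1}(x)$ is a nonzero multiple of $\phi_{j+1}(g)$, we get $x\in C_{j+1}$, and the claim follows.

Suppose that $x$ lies in all the $C_j$. If $u=xnx^{-1}\in U_0$ with $n\in U^-$, then choosing $j$ such that $n\in N_j$ gives
\[0\neq\phi_j(x)=\phi_j(xn)=\phi_j(ux)=\psi(u)^{-1}\phi_j(x),\]
so $\psi(u)=1$. Hence $x\in PU^-=\bigcup_j PN_j$ by Lemma \ref{lemma Bruhat}. The decreasing compact sets $C_j\setminus PN_j$ therefore have empty intersection, and one of them is empty. For that $j$ the claim gives $\supp(\phi_j)\subset PN_j$.
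\end{proof}

For $N$ large for $\phi$, we set
\begin{equation}\label{equation BH}
BH_{P^-}(\phi)=\vol(N)\,\delta^{-1/2}\,(e_N\phi)_{|M}.
\end{equation}
This does not depend on $N$, because for $N'\supseteq N$ and $m\in M$
\[\vol(N')(e_{N'}\phi)(m)=\int_{N'}(e_N\phi)(mn)\,dn=\vol(N)(e_N\phi)(m).\]
In other words $BH_{P^-}(\phi)(m)=\delta(m)^{-1/2}\int_{U^-}\phi(mu^-)\,du^-$, the integral being a stationary limit of integrals over compact open subgroups. So $BH_{P^-}$ is linear. It takes values in $\Wh_c(M,\psi_M^{-1})$, since $(U_0\cap M)\backslash M=U_0\backslash P$ is closed in $U_0\backslash G$.

The map of \cite[2.2 Theorem]{BH} is the $U^-$-invariant map which sends each $N$-invariant $\phi$ supported in $PN$ to $\vol(N)\delta^{-1/2}\phi_{|M}$. It takes the same value on $\phi$ and on $e_N\phi$, hence it is the map (\ref{equation BH}), and part (i) below is the theorem of Bushnell and Henniart.

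\begin{prop}\label{proposition BH}
\begin{enumerate}[(i)]
\item The map $BH_{P^-}$ induces an isomorphism of $M$-modules from $J_{P^-}(\Wh_c(G,\psi^{-1}))$ onto $\Wh_c(M,\psi_M^{-1})$.
\item If $N$ is large for $\phi$ and fixes $W\in\Wh(G,\psi)$, then
\begin{equation}\label{equation adjoint}
\langle\phi,W\rangle_G=\langle BH_{P^-}(\phi),\delta^{-1/2}W_{|M}\rangle_M.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(i) Changing variables in the integral over $U^-$ shows that $BH_{P^-}$ is $U^-$-invariant and that $BH_{P^-}(\rho(m)\phi)=\delta(m)^{-1/2}\rho(m)BH_{P^-}(\phi)$. So it induces an $M$-module homomorphism on the Jacquet module. Now an $N$-invariant $\phi\in \Wh_c(G,\psi^{-1})$ supported in $PN$ is determined by $\phi_{|M}$, through
\[\phi(umn)=\psi(u)^{-1}\phi(m),\qquad u\in U,\ m\in M,\ n\in N.\]
As $PN$ is open and closed, the same formula extends every element of $\Wh_c(M,\psi_M^{-1})$ to such a function. The second fact gives surjectivity. By the first, if $BH_{P^-}(\phi)=0$ and $N$ is large for $\phi$, then $e_N\phi=0$, so that $J_{P^-}(\phi)=J_{P^-}(e_N\phi)=0$.

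(ii) We have $\langle\phi,W\rangle_G=\langle e_N\phi,W\rangle_G$. The product of $e_N\phi$ and $W$ is $N$-invariant and supported in $PN$, so by (\ref{equation measure}) its integral is $\vol(N)\int_{(U_0\cap M)\backslash M}(e_N\phi)(m)W(m)\delta(m)^{-1}dm$.
\end{proof}

\section{Identification of the constant term map}

By Theorem \ref{theorem Bernstein}(ii) and Proposition \ref{proposition BH}(i), the $M$-modules $J_P(\Wh(G,\psi))$ and $\Wh(M,\psi_M)$ are the smooth duals of two isomorphic modules. Let $\overline{BH}_P$ be the resulting isomorphism from the first onto the second, and put $BH_P=\overline{BH}_P\circ J_P$. This is the map called $BH_P$ in \cite{Mat}. It is defined by the relation
\begin{equation}\label{equation dual}
\langle J_{P^-}(\phi),J_P(W)\rangle_J=\langle BH_{P^-}(\phi),BH_P(W)\rangle_M
\end{equation}
for $\phi\in\Wh_c(G,\psi^{-1})$ and $W\in\Wh(G,\psi)$. It satisfies condition (a) of Definition \ref{definition CT} by construction, and we now verify (b).

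Fix $K\in\OI(G)$. Take $f\in\Wh_c(M,\psi_M^{-1})$ such that $\langle f,h\rangle_M=h(1)$ for all $h\in\Wh(M,\psi_M)^{K\cap M}$. A suitable multiple of the function $uk\mapsto\psi(u)^{-1}$ supported on $(U_0\cap M)K'$ will do, for $K'$ a small open subgroup of $K\cap M$. Write $f=BH_{P^-}(\phi)$ and let $N$ be large for $\phi$. Choose $\e$ so small that, for all $a\in A_M^-(\e)$, we have $a^{-1}Na\subset K$ and (\ref{equation Bernstein}) holds for some subgroup in $\OI(G)$ which is contained in $K$ and fixes $\phi$.

For $W\in\Wh(G,\psi)^K$ and $a\in A_M^-(\e)$, the function $W'=\rho(a)W$ is fixed by $N$ and by $K\cap M$. Hence
\[\langle f,\delta^{-1/2}W'_{|M}\rangle_M\overset{(\ref{equation adjoint})}{=}\langle\phi,W'\rangle_G\overset{(\ref{equation Bernstein})}{=}\langle J_{P^-}(\phi),J_P(W')\rangle_J\overset{(\ref{equation dual})}{=}\langle f,BH_P(W')\rangle_M.\]
By the choice of $f$, the left end is $W'(1)=W(a)$, and the right end is $BH_P(W')(1)=\delta(a)^{1/2}BH_P(W)(a)$. This is (b). Together with Lemma \ref{lemma uniqueness}, it proves our main result.

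\begin{thm}\label{theorem main}
There is exactly one constant term map $D_P:\Wh(G,\psi)\rightarrow\Wh(M,\psi_M)$, and
\[D_P=BH_P.\]
Consequently $D_P$ is surjective, and it induces an isomorphism of $M$-modules
\[J_P(\Wh(G,\psi))\simeq\Wh(M,\psi_M),\]
which is the inverse transpose of the Bushnell--Henniart isomorphism.
\end{thm}

\section{Application to the germ map}\label{section germ}

Nothing in this section is needed above. Let $\pi\subset\Wh(G,\psi)$ be an admissible submodule. The germ map of Lapid and Mao (\cite{LM}, see \cite[Section 6]{Mat} for this generality) sends $J_P(W)\in J_P(\pi)$ to the $A_M$-finite smooth function $\Xi_P(W)$ on $M$ with the same germ as $\delta^{-1/2}W_{|M}$. We only need the following consequence of the equality of germs: for each $m\in M$ there is $\e>0$ such that
\begin{equation}\label{equation germ}
\Xi_P(W)(ma)=\delta(ma)^{-1/2}W(ma)\qquad\text{for all } a\in A_M^-(\e).
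\end{equation}
We recover \cite[Theorem 6.1]{Mat}, which settled \cite[Question 3.2]{LM}.

\begin{corollary}
We have $\Xi_P(W)=D_P(W)$ for all $W\in\pi$, and the germ map is injective on $J_P(\pi)$.
\end{corollary}
\begin{proof}
The function $D_P(W)$ is $A_M$-finite because $J_P(\pi)$ is admissible (\cite{Casselman}). It also satisfies (\ref{equation germ}), by condition (b) applied to $\rho(m)W$. Put $h=\Xi_P(W)-D_P(W)$, and take $m\in M$ and $z\in A_M^-(1/2)$. The operator $\rho(z)$ is invertible on the finite dimensional span of the $A_M$-translates of $h$. So the sequence $(h(mz^j))_{j\in\mathbb{Z}}$ satisfies a linear recurrence with nonzero constant term. It vanishes for large $j$, hence identically, and $h=0$. Injectivity follows from Theorem \ref{theorem main}, since $J_P(\pi)$ embeds in $J_P(\Wh(G,\psi))$ by exactness of $J_P$.
\end{proof}

\begin{rem}
Injectivity also follows from (\ref{equation adjoint}) without Theorem \ref{theorem Bernstein}. Suppose that $W\in\pi^K$ with $K\in\OI(G)$, and that $\Xi_P(W)=0$. Choose finitely many $\phi_i\in\Wh_c(G,\psi^{-1})^K$ which separate the points of the finite dimensional space $\pi^K$. Each $BH_{P^-}(\phi_i)$ is supported on finitely many double cosets $(U_0\cap M)m(K\cap M)$. So for $\e$ small and $a\in A_M^-(\e)$, equations (\ref{equation adjoint}) and (\ref{equation germ}) give $\langle\phi_i,\rho(a)W\rangle_G=0$ for all $i$, whence $e_K\rho(a)W=0$. By the Iwahori decomposition this vector equals $e_{K\cap U}\rho(a)W$, and therefore $J_P(W)=0$.
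\end{rem}

\end{document}
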